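# The W-graph ideals and biideals of the symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howlett and Nguyen classified the $W$-graph ideals and biideals of finite Coxeter groups of rank 2. We classify both in type $A$, in every rank. The $W$-graph ideals are exactly the nonempty upper sets of the parabolic Kazhdan–Lusztig left preorder, as conjectured by Nguyen in 2015. The biideals are given by upper sets of the dominance order. We also show that the description of the ideals holds for a finite Weyl group if and only if all its components have type $A$.

## 1. Introduction

### Definitions

Let $(W,S)$ be a finite Coxeter system with Bruhat order $<$. Its Hecke algebra $\mathcal H$ over $\mathcal A=\mathbb Z[q,q^{-1}]$ is normalized by $T_s^2=1+(q-q^{-1})T_s$. The bar involution is given by $\bar q=q^{-1}$ and $\overline{T_s}=T_s^{-1}$. For $J\subseteq S$, let $w_J$ be the longest element of $W_J$, and let $D_J$ be the set of minimal representatives of $W/W_J$. We write $\preceq_L,\preceq_R,\preceq_{LR}$ for the Kazhdan–Lusztig preorders [KL], in which $1$ is the largest element.

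Let $I\subseteq D_J$ be a nonempty ideal of the left weak order. Following [HN1], $(I,J)$ is a **$W$-graph ideal** if there is an $\mathcal H$-module $\mathscr S$ with $\mathcal A$-basis $(b_w)_{w\in I}$ having two properties. First,

$$
T_sb_w=\begin{cases}
b_{sw}& sw>w,\ sw\in I,\\
b_{sw}+(q-q^{-1})b_w& sw<w,\\
-q^{-1}b_w& sw\notin D_J,\\
qb_w-\sum_{y\in I,\ y<sw}f^s_{y,w}b_y& sw\in D_J\setminus I,
\end{cases}\tag{1}
$$

for some $f^s_{y,w}\in q\mathbb Z[q]$. Second, $\mathscr S$ has an additive involution with $\overline{b_1}=b_1$ and $\overline{h\alpha}=\bar h\bar\alpha$ for all $h\in\mathcal H$ and $\alpha\in\mathscr S$. These data determine a $W$-graph $\Gamma(I,J)$.

Suppose that $(I^{-1},K)$ is also a $W$-graph ideal. Make its module a right module using $T_w\mapsto T_{w^{-1}}$, and identify its basis vector indexed by $w^{-1}$ with $b_w$. If the resulting left and right actions on $\mathscr S$ commute, then $(I,J,K)$ is a **$W$-graph biideal** [HN2].

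Call a nonempty subset $I\subseteq D_J$ **strong** if

$$
x\in I,\quad y\in D_J,\quad xw_J\preceq_L yw_J\quad\Longrightarrow\quad y\in I .
$$

In the language of [HN2], these are the strong subideals of $(D_J,J)$.

### Previous results

* Every strong subset is a $W$-graph ideal (Nguyen [N1, Theorem 4.4]; see [HN2, Theorem 5.2]).
* Howlett and Nguyen classified ideals and biideals in rank 2 [HN2, Theorems 9.5 and 9.9]. They noted that the general problem was open even in type $A$.
* In type $A$, Nguyen proved that $Iw_J$ is a union of left cells for every $W$-graph ideal $(I,J)$ [N2, Theorem 2.7]. He also classified the $W$-graph ideals generated by one element. He conjectured that in type $A$ every $W$-graph ideal is strong [N2, Remark 2.8].

Being a weak order ideal and a union of left cells is not sufficient: Howlett found such a set in $S_6$ that is not a $W$-graph ideal [N2, Remark 2.8]. Later work describes particular families of $W$-graph ideals [MP] and shows that admissible cells in type $A$ are Kazhdan–Lusztig cells [N3]. The latter result assumes nonnegative edge weights and concerns individual cells. To my knowledge, the conjecture has remained open.

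### New results

**Theorem A.** *Suppose that all components of $W$ have type $A$. Let $J\subseteq S$ and $\emptyset\neq I\subseteq D_J$. Then $(I,J)$ is a $W$-graph ideal if and only if $I$ is strong. In that case $\mathscr S$ is the quotient of Deodhar's parabolic module by the span of the Kazhdan–Lusztig basis elements indexed by $D_J\setminus I$.*

For $W=S_{n_1}\times\dots\times S_{n_k}$, let $\operatorname{sh}(w)$ be the tuple of Robinson–Schensted shapes of the components of $w$. Thus each entry of $\operatorname{sh}(1)$ is a single row. Order these tuples by componentwise dominance.

**Theorem B.** *For such $W$, the triple $(I,J,K)$ is a $W$-graph biideal if and only if*

1. *$I=\{w:\operatorname{sh}(w)\in\Lambda\}$ for a nonempty upper set $\Lambda$ of the dominance order, and*
2. *each of $J$ and $K$ is a union of connected components of $S$ and is disjoint from $I$.*

*In particular, the biideals of $S_n$, $n\ge2$, consist of one triple $(I,\emptyset,\emptyset)$ for each nonempty upper set of partitions of $n$, together with $(\{1\},S,\emptyset)$, $(\{1\},\emptyset,S)$ and $(\{1\},S,S)$.*

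**Theorem C.** *Let $W$ be a finite Weyl group. Every $W$-graph ideal is strong if and only if all components of $W$ have type $A$.*

The proof of Theorem A localizes at $q=0$ and shows that every standard basis vector outside $I$ vanishes there. Reduction of a lattice modulo $q$ is familiar from Kashiwara's crystal bases and from the leading matrix coefficients used in [G]. Lemma 3 realizes the star operations of [KL] on this reduction. The combinatorial input concerns the weak order on Knuth classes, an order studied by Melnikov [M] and Taskin [T]. No positivity theorem is needed for Theorem A.

## 2. Negligible elements

Let $M=M_J$ be the $\mathcal H$-module induced from the character $T_s\mapsto-q^{-1}$ of $\mathcal H(W_J)$. It has basis $m_d=T_dm_1$, $d\in D_J$, and bar involution $\overline{hm_1}=\bar hm_1$. We use three known facts.

**(F1)** For $d\in D_J$ there is a unique bar-invariant element
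$$C^J_d\in m_d+\sum_{e<d}q\mathbb Z[q]\,m_e .$$
For $J=\emptyset$ these are the Kazhdan–Lusztig elements $C_w\in\mathcal H$. The embedding $M\to\mathcal H$ given by $m_d\mapsto T_dC_{w_J}$ sends $C_d^J$ to $C_{dw_J}$ ([D]; see [HN2, Proposition 5.13] and its proof). Hence a nonempty $I\subseteq D_J$ is strong exactly when the $C_x^J$ with $x\notin I$ span a submodule.

**(F2)** The module $\mathscr S$ of a $W$-graph ideal has a basis of bar-invariant elements $(c_w)_{w\in I}$ with $b_w\in c_w+\sum_{y<w}q\mathbb Z[q]\,c_y$ [HN1, Lemma 7.2].

**(F3)** Let $J\subseteq K\subseteq S$, and let $(I,J)$ be a $W_K$-graph ideal with module $\mathscr S$. Then $(D_KI,J)$ is a $W$-graph ideal, with module $\mathcal H\otimes_{\mathcal H(W_K)}\mathscr S$ and standard basis $T_d\otimes b_w$ [HN1, Theorem 9.2].

Fix a $W$-graph ideal $(I,J)$ with module $\mathscr S$. Since $T_sb_1=-q^{-1}b_1$ for $s\in J$, there is a homomorphism
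$$\varphi:M\to\mathscr S,\qquad hm_1\mapsto hb_1 .$$
It commutes with the bar involutions, and $\varphi(m_w)=b_w$ for $w\in I$.

Put $\mathbb F=\mathbb Q(q)$, and let $\mathcal O\subset\mathbb F$ be the local ring of functions with no pole at $0$. Extend $\varphi$ linearly to $M_{\mathbb F}=\mathbb F\otimes_{\mathcal A}M$, and put
$$N=\ker(\varphi:M_{\mathbb F}\to\mathscr S_{\mathbb F}),\qquad L=\bigoplus_{d\in D_J}\mathcal O\,m_d .$$
Call $x\in D_J$ **negligible** if $m_x\in N+qL$.

**Lemma 1.** *If $w\in I$, $s\in S$ and $sw\in D_J\setminus I$, then $sw$ is negligible.*

*Proof.* Since $I$ is an ideal, $sw>w$, and so $m_{sw}=T_sm_w$. By (1),
$$m_{sw}-qm_w+\sum_yf^s_{y,w}m_y\in N .$$
All terms after the first lie in $qL$. ∎

**Lemma 2.** *Suppose that every $x\in D_J\setminus I$ is negligible. Then $\varphi(C_x^J)=c_x$ for $x\in I$, and $\varphi(C_x^J)=0$ for $x\notin I$. In particular, $I$ is strong.*

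*Proof.* Put $B=\bigoplus_{w\in I}\mathcal Ob_w=\bigoplus_{w\in I}\mathcal Oc_w$. For $x\notin I$, the hypothesis gives $\varphi(m_x)\in q\varphi(L)$. Therefore
$$\varphi(L)=B+q\varphi(L).$$
Since $\varphi(L)$ is finitely generated over $\mathcal O$, Nakayama's lemma gives $\varphi(L)=B$.

Now $C_x^J\in m_x+qL$. It follows that $\varphi(C_x^J)\in qB$ for $x\notin I$, and that $\varphi(C_x^J)-c_x\in qB$ for $x\in I$. These are bar-invariant elements of $\mathscr S$. Their coefficients in the basis $(c_w)$ are therefore bar-invariant elements of $\mathcal A\cap q\mathcal O=q\mathbb Z[q]$, and so vanish.

Thus the $C_x^J$ with $x\notin I$ span the kernel of $M\to\mathscr S$, which is a submodule. ∎

We also need a simple form of restriction.

**(R)** For $K\subseteq S$, the pair $(I\cap W_K,J\cap K)$ is a $W_K$-graph ideal whose module is the span of the $b_w$ with $w\in I\cap W_K$.

Indeed, if $s\in K$ and $w\in W_K$, then every $y<sw$ lies in $W_K$. So this span is an $\mathcal H(W_K)$-module satisfying (1). It equals $\mathcal H(W_K)b_1$, and is therefore bar-stable.

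## 3. Knuth moves at $q=0$

Let $W=S_n$, acting on words of length $n$ so that $s_i$ interchanges positions $i$ and $i+1$. Write $T_i=T_{s_i}$. Choose a weakly decreasing word $a^0$ with $a_i^0=a_{i+1}^0$ exactly when $s_i\in J$. We identify $d\in D_J$ with the word $d\cdot a^0$. Then $D_J$ becomes the set of rearrangements of $a^0$, and

$$
T_im_x=\begin{cases}
m_{s_ix}&x_i>x_{i+1},\\
-q^{-1}m_x&x_i=x_{i+1},\\
m_{s_ix}+(q-q^{-1})m_x&x_i<x_{i+1}.
\end{cases}\tag{2}
$$

Knuth equivalence $\equiv$ is the congruence on words generated by the elementary moves
$$bca\equiv bac\quad(a<b\le c),\qquad cab\equiv acb\quad(a\le b<c).$$

Fix $s=s_i$ and $t=s_{i+1}$. Each orbit of $\langle s,t\rangle$ on words contains a unique word $y$ with $y_i\ge y_{i+1}\ge y_{i+2}$. Let $E\subseteq\{s,t\}$ be the set of generators fixing $y$. The words in the orbit are the $dy$, where $d$ runs over the minimal representatives of $\langle s,t\rangle/W_E$. Give $dy$ the **label** $dw_E\in\langle s,t\rangle$.

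In positions $i,i+1,i+2$, the four patterns $bca$, $bac$, $cab$, $acb$ above have labels $s$, $ts$, $t$, $st$, respectively. This includes the cases with a repeated letter. So the elementary Knuth moves in these positions are exactly the moves
$$s\leftrightarrow ts,\qquad t\leftrightarrow st\tag{3}$$
within an orbit.

**Lemma 3.** *If $x$ is negligible and $x\equiv x'$, then $x'$ is negligible.*

*Proof.* We may assume that $x$ and $x'$ differ by a move (3). It suffices to find $\kappa\in\mathbb F\otimes\mathcal H$ with $\kappa L\subseteq L$ and $\kappa m_x\in m_{x'}+qL$, because such an element preserves $N+qL$.

The Kazhdan–Lusztig basis of the Hecke algebra of $\langle s,t\rangle$ is
$$1,\quad C_s=T_s-q,\quad C_t=T_t-q,\quad C_{ts}=C_tC_s,\quad C_{st}=C_sC_t,$$
together with
$$Z=C_{sts}=C_sC_tC_s-C_s=C_tC_sC_t-C_t .$$
Put $\delta=-q-q^{-1}$ and $\varepsilon=(\delta^2-1)^{-1}$. We have $C_s^2=\delta C_s$ and $C_sZ=ZC_s=\delta Z$, and likewise for $t$. Consequently $Z^2=(\delta^3-\delta)Z$. Define
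$$\kappa=\delta^{-1}C_tC_s-\varepsilon Z .$$
These relations give

$$
\begin{aligned}
\kappa\cdot 1&=\delta^{-1}C_{ts}-\varepsilon Z,&\qquad \kappa C_s&=C_{ts}-\delta\varepsilon Z,\\
\kappa C_t&=\delta^{-1}(C_t-\varepsilon Z),&\kappa C_{st}&=C_t-\varepsilon Z,\\
\kappa C_{ts}&=\delta^{-1}C_{ts}-\varepsilon Z,&\kappa Z&=0 .
\end{aligned}
$$

The scalars $\delta^{-1}$, $\varepsilon$ and $\delta\varepsilon$ all lie in $q\mathcal O$.

By (2), the span of an orbit is a copy of the parabolic module $M_E$ for $\langle s,t\rangle$. Embed it in the Hecke algebra of $\langle s,t\rangle$ as in (F1). The corresponding summand of $L$ then has as an $\mathcal O$-basis the elements $C_w$, where $w$ runs over the labels of the orbit. Modulo $qL$, each standard basis vector equals the $C_w$ given by its label.

The displayed formulas therefore show that $\kappa L\subseteq L$, and that modulo $qL$ the element $\kappa$ performs the moves $s\to ts$ and $st\to t$. Interchanging $s$ and $t$ in the definition of $\kappa$ gives the reverse moves. ∎

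The next lemma is Nguyen's [N2, Theorem 2.7]. We recall the proof in our notation.

**Lemma 4.** *The set $I$ is a union of Knuth classes.*

*Proof.* Suppose that an orbit as above meets $I$, so that $y\in I$. By the restriction theorem [HN2, Theorem 8.4], the set of $d$ with $dy\in I$ is a $W$-graph ideal of $\langle s,t\rangle$ with respect to $E$. By [HN2, Theorem 9.5] with $m=3$, the possibilities are:

* for $E=\emptyset$: $\{1\}$, $\{1,s,ts\}$, $\{1,t,st\}$, $\{1,s,t,st,ts\}$ and the whole group;
* for $E=\{s\}$: $\{1,t\}$ and $\{1,t,st\}$, and symmetrically for $E=\{t\}$;
* for $E=\{s,t\}$: $\{1\}$.

In each case the set of labels $dw_E$ is closed under (3). ∎

## 4. Two lemmas on Knuth equivalence

Let $P(x)$ be the row insertion tableau of a word $x$. We use the following standard facts [F, Chapters 1–4].

* We have $x\equiv x'$ if and only if $P(x)=P(x')$. Every standard tableau of the shape of $P(x)$ is the recording tableau of a word equivalent to $x$.
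* If $j$ and $j+1$ lie in the same row of the recording tableau of $x$, then $x_j\le x_{j+1}$.
* Deleting all copies of the largest letter from $x$ deletes them from $P(x)$.
* The first row of $P(x)$ has the length of a longest weakly increasing subsequence of $x$. The first column has the length of a longest strictly decreasing subsequence.

The first lemma gathers all copies of the largest letter into one block.

**Lemma 5.** *Let $r$ be the largest letter of a word $x$, and suppose that it occurs $p$ times. Then $x\equiv u\,r^p\,v$ for some words $u,v$ in letters smaller than $r$.*

*Proof.* Let $R$ be $P(x)$ with its entries $r$ removed. Let $\rho=(\rho_1,\rho_2,\dots)$ be the shape of $R$, padded with zeros. Let $p_i$ be the number of entries $r$ in row $i$ of $P(x)$. Since columns are strictly increasing, $p_{i+1}\le\rho_i-\rho_{i+1}$. Put
$$e_i=p_{i+1}+p_{i+2}+\cdots,\qquad \sigma_i=\rho_i-e_i .$$
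Then $\sigma_i-\sigma_{i+1}=\rho_i-\rho_{i+1}-p_{i+1}\ge0$, and $\sigma_i=0$ for large $i$. So $\sigma$ is a partition contained in $\rho$.

Choose a standard tableau of shape $\rho$ that first fills $\sigma$, then the remaining $e_1$ boxes of row 1, then the remaining $e_2$ boxes of row 2, and so on. Let $uv$ be the word with insertion tableau $R$ and this recording tableau, where $u$ has length $|\sigma|$.

Now insert $u\,r^p\,v$. After inserting $u\,r^p$, all $p$ copies of $r$ lie in row 1. When a letter of $v$ is inserted, the entries smaller than $r$ move as they do in the insertion of $uv$. If their shape gains a box in row $i$, and that row contains an $r$, then one $r$ is bumped to the end of row $i+1$.

Hence the first $e_1$ letters of $v$ move $e_1$ copies of $r$ to row 2, leaving $p_1$ in row 1. The next $e_2$ letters move $e_2$ copies to row 3, leaving $p_2$ in row 2, and so on. The final tableau is $P(x)$. ∎

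The second lemma says that, up to Knuth equivalence, one adjacent transposition carries a largest letter across a whole word.

**Lemma 6.** *Let $u$ be a nonempty word in letters smaller than $r$. There are words $u_1,u_2$ and a letter $a<r$ such that*
$$u\,r\equiv u_1\,a\,r\,u_2,\qquad r\,u\equiv u_1\,r\,a\,u_2 .$$

*Proof.* Let $R=P(u)$ have shape $\rho$, with $h$ rows. Take the word equivalent to $u$ whose recording tableau is filled row by row. Write it as $u_1au_2$, where $u_1a$ has length $\rho_1$. This word is a concatenation of $h$ weakly increasing words, of which $u_1a$ is the first.

It has a strictly decreasing subsequence of length $h$, which must use one letter from each of these $h$ words. Since $a$ is a largest letter of $u_1a$, we may take this subsequence to start at the displayed letter $a$.

Each of the four words in the statement has an insertion tableau obtained from $R$ by adding one box containing $r$. Both $ur$ and $u_1aru_2$ have a weakly increasing subsequence of length $\rho_1+1$, so for both the new box is in the first row. Both $ru$ and $u_1rau_2$ have a strictly decreasing subsequence of length $h+1$, so for both the new box is in the first column. ∎

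## 5. Proof of Theorem A

**Proposition 7.** *If $(I,J)$ is a $W$-graph ideal of $W=S_n$, then every $x\in D_J\setminus I$ is negligible.*

*Proof.* We use induction on $n$. For $n=1$ there is nothing to prove.

Let $r$ be the largest letter of $a^0$, and let $p$ be its multiplicity. By Lemmas 3, 4 and 5, we may assume that $x=u\,r^p\,v$. Put
$$y=r\,u\,r^{p-1}v .$$

*Case 1: $y\in I$.* Then $y\ne x$, so $u$ is nonempty. With the notation of Lemma 6, put
$$x'=u_1\,a\,r\,u_2\,r^{p-1}v,\qquad y'=u_1\,r\,a\,u_2\,r^{p-1}v .$$
Then $x'\equiv x$ and $y'\equiv y$. By Lemma 4, $x'\notin I$ and $y'\in I$. The words $x'$ and $y'$ differ by an adjacent transposition, so $x'$ is negligible by Lemma 1. Hence $x$ is negligible by Lemma 3.

*Case 2: $y\notin I$.* Let $K=\{s_2,\dots,s_{n-1}\}$, so that $W_K\cong S_{n-1}$. Since $a^0$ begins with $r$, the elements of $D_J\cap W_K$ are exactly the words beginning with $r$. Their standard basis vectors span the parabolic module of $(W_K,J\cap K)$. Let $L'\subseteq L$ be their $\mathcal O$-span.

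The restriction of $\varphi$ to this module is the map attached to the $W_K$-graph ideal $(I\cap W_K,J\cap K)$ in (R). The word $y$ begins with $r$ and is not in $I$, so the induction hypothesis gives
$$m_y\in N+qL'.\tag{4}$$

Let $k$ be the length of the word $u\,r^{p-1}$, and put
$$\theta=(-q)^{p-1}\,T_kT_{k-1}\cdots T_1 .$$
Consider any word $r z_1\cdots z_{n-1}$ in $D_J$. By (2), the product $T_k\cdots T_1$ moves its first letter $k$ places to the right, contributing a factor $-q^{-1}$ each time that letter passes another $r$. If $j$ of the letters $z_1,\dots,z_k$ equal $r$, then
$$\theta\, m_{r z_1\cdots z_{n-1}}=(-q)^{p-1-j}\,m_{z_1\cdots z_k\,r\,z_{k+1}\cdots z_{n-1}} .$$
Always $j\le p-1$, so $\theta L'\subseteq L$. For the word $y$ we have $j=p-1$, and so $\theta m_y=m_x$. Applying $\theta$ to (4) gives $m_x\in N+qL$. ∎

*Proof of Theorem A.* Strong subsets are $W$-graph ideals by [N1, Theorem 4.4]. For $W=S_n$, the converse and the description of $\mathscr S$ follow from Proposition 7 and Lemma 2.

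In general, realize $W$ as a standard parabolic subgroup $W_K$ of some $S_n$, and apply the case just proved to the induced ideal $(D_KI,J)$ of (F3). We have $D_KI\cap W_K=I$. For $x\in D_J\cap W_K$, the element $C_x^J$ is the same for $W_K$ as for $S_n$, by uniqueness in (F1). The map $\varphi$ for the induced ideal restricts to the map for $(I,J)$. So the conclusion of Lemma 2 also holds for $(I,J)$. ∎

**Corollary 8.** *Suppose that all components of $W$ have type $A$.*

1. *For fixed $J$, unions and intersections of $W$-graph ideals are $W$-graph ideals.*
2. *Every $\Gamma(I,J)$ is the full subgraph of $\Gamma(D_J,J)$ on $I$. Every $W$-graph subideal of a $W$-graph ideal is a strong subideal in the sense of [HN2].*
3. *For $x,y\in W$, we have $x\preceq_Ly$ if and only if every $W$-graph ideal $(I,\emptyset)$ containing $x$ also contains $y$.*

*Proof.* Strong subsets all contain $1$ and are closed under unions and intersections, which gives (1).

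The first assertion of (2) holds for strong subsets by [HN2, Theorem 5.2]. If $I\subseteq I_0$ are both strong, then $D_J\setminus I$ is closed in $\Gamma(D_J,J)$. Hence $I_0\setminus I$ is closed in the full subgraph $\Gamma(I_0,J)$, which is the second assertion.

For (3), one direction is Theorem A. For the other, use the strong set $\{w:x\preceq_Lw\}$. ∎

By (3), describing all $W$-graph ideals of $S_n$ is equivalent to describing its left preorder.

## 6. Proof of Theorem B

We use the theorem that, in a symmetric group, $x\preceq_{LR}y$ if and only if $\operatorname{sh}(y)$ dominates $\operatorname{sh}(x)$; see [G, §5]. The two-sided preorder of a direct product is the product preorder. So condition (1) of Theorem B says exactly that $I$ is a nonempty upper set for $\preceq_{LR}$.

*Necessity.* Let $(I,J,K)$ be a biideal. Then $b_w=T_wb_1=b_1T_w$ for all $w\in I$.

Let $s\in S\setminus I$. By (1), $T_sb_1=\chi b_1$, where $\chi=-q^{-1}$ if $s\in J$ and $\chi\in q\mathbb Z[q]$ otherwise. In the latter case the quadratic relation forces $\chi=q$. Since the two actions commute,
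$$T_sb_w=(T_sb_1)T_w=\chi b_w\qquad(w\in I).$$
If $t$ lies in the same component as $s$, then $T_t$ is conjugate to $T_s$, so it also acts on the left as $\chi$. Hence $t\notin I$, since otherwise $T_tb_1=b_t$. Moreover, $t\in J$ if and only if $s\in J$. The same argument applies on the right.

Thus $S_0=S\cap I$, $J$ and $K$ are unions of components. The sets $J$ and $K$ are disjoint from $I$ because $I\subseteq D_J\cap D_K^{-1}$. This proves condition (2).

Since $I$ is an ideal for both weak orders, it contains every generator occurring in a reduced expression of one of its elements. So $I\subseteq W_{S_0}$. By (R), both $(I,\emptyset)$ and $(I^{-1},\emptyset)$ are $W_{S_0}$-graph ideals. By Theorem A, $I$ is an upper set in $W_{S_0}$ for both $\preceq_L$ and $\preceq_R$, and hence for $\preceq_{LR}$. The direct factor $W_{S_0}$ is itself an upper set of $W$. This proves condition (1).

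*Sufficiency.* Assume conditions (1) and (2), and put $S_1=S\setminus(J\cup K)$. If $s$ occurs in a reduced expression of $w\in I$, then $w\preceq_{LR}s$, so $s\in I$. Hence $I\subseteq W_{S_1}$.

A nonempty upper set for $\preceq_{LR}$ is a biideal with respect to $(\emptyset,\emptyset)$ [HN2, Remark 6.7 and Theorem 6.12]. Apply this to $I$ in $W_{S_1}$. Extend the resulting bimodule to $\mathcal H$ as follows. For $s\in J\cup K$, let $T_s$ act on the left as $-q^{-1}$ if $s\in J$ and as $q$ otherwise. Let it act on the right as $-q^{-1}$ if $s\in K$ and as $q$ otherwise.

Since $J$ and $K$ are unions of components, this defines commuting actions of $\mathcal H$, compatible with the bar involutions. Formula (1) and its right analogue hold, with $f^s_{y,w}=0$ for the new generators. ∎

**Remark.** For $A_1\times A_1$, Theorem B includes triples such as $(\{1,s\},\{t\},\{t\})$. These should be added to the case $m=2$ of [HN2, Theorem 9.9]. That theorem is not used here.

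## 7. Proof of Theorem C

One direction is Theorem A. For the other, a finite Weyl group with a component not of type $A$ has a standard parabolic subgroup $W_K$ of type $B_2$, $G_2$ or $D_4$.

If $(I,J)$ is a $W_K$-graph ideal that is not strong, then the $W$-graph ideal $(D_KI,J)$ is not strong either. Indeed, $D_KI\cap W_K=I$, and every relation $\preceq_L$ in $W_K$ also holds in $W$. So it suffices to treat these three groups.

If $s\in J$ and $t\in S\setminus J$ do not commute, then $C_t^J=C_tm_1$ and
$$C_sC_t^J-m_1=m_{st}-qm_t+q^2m_1 .$$
The left side is bar-invariant, so (F1) gives
$$C_sC_t^J=C^J_{st}+C_1^J .\tag{5}$$

*Types $B_2$ and $G_2$.* This example is from [HN2]. Let $S=\{s,t\}$, $J=\{s\}$ and $I=\{1\}$. The character $T_s\mapsto-q^{-1}$, $T_t\mapsto q$ makes $(I,J)$ a $W$-graph ideal. By (5), the $C_x^J$ with $x\ne1$ do not span a submodule. So $I$ is not strong.

*Type $D_4$.* Let $t$ be the central node, let $J=\{s_1,s_2,s_3\}$ consist of the other nodes, and let $I=\{1,t\}$. Sending all three $T_{s_i}$ to one generator and $T_t$ to the other defines a homomorphism $\mathcal H(D_4)\to\mathcal H(A_2)$. Pull back the two-dimensional representation of $\mathcal H(A_2)$:
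$$
\begin{aligned}
T_{s_i}c_1&=-q^{-1}c_1,&\qquad T_{s_i}c_t&=qc_t+c_1,\\
T_tc_1&=qc_1+c_t,&T_tc_t&=-q^{-1}c_t .
\end{aligned}\tag{6}
$$
This module has a compatible bar involution fixing $c_1$ and $c_t$. Put $b_1=c_1$ and $b_t=T_tb_1=c_t+qc_1$. The only instances of the last case of (1) are
$$T_{s_i}b_t=qb_t-q^2b_1,$$
and the other cases are immediate. So $(I,J)$ is a $W$-graph ideal.

Suppose that $I$ were strong, and form the quotient of $M$ by the span of the $C_x^J$ with $x\notin I$. By (5), the images $c_1,c_t$ of $C_1^J,C_t^J$ satisfy (6). Take $x=s_1s_2s_3t\in D_J\setminus I$. Applying the three $T_{s_i}$ in turn to the image of $m_t$ gives
$$c_t+qc_1\ \mapsto\ qc_t\ \mapsto\ q^2c_t+qc_1\ \mapsto\ q^3c_t+(q^2-1)c_1 .$$
The last vector is the image of $m_x$. But $m_x\in C_x^J+\sum_yq\mathbb Z[q]\,C_y^J$, so this image must have all its coefficients in $q\mathbb Z[q]$. This contradiction shows that $I$ is not strong. ∎

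This paper does not classify the non-strong ideals of the other Weyl groups, and it does not treat $H_3$ or $H_4$.
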